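\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\one}{\mathbf 1}
\newcommand{\Ls}{\Lambda_*}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\diag}{\operatorname{diag}}

\begin{document}

\title{Time dependence of moments of the Verhulst model under arbitrary finite Markov perturbations}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Complete large-time expansions are obtained for all positive moments of the Verhulst model in which both coefficients are driven by an arbitrary irreducible finite Markov chain. If the growth rate changes sign, the expansion consists of finitely many exponential terms and a series in half-integer powers of time. A surviving population relaxes according to one of three laws, only one of which is a single exponential. In each case exactly one initial value, the same for all moments, cancels the leading term.
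\end{abstract}

\section{Introduction}

The relaxation of moments in the randomly perturbed Verhulst equation is known mainly for models that can be solved in closed form. Loginov \cite{L}, starting from the distribution found in \cite{GLT}, calculated the moments for a symmetric dichotomous perturbation of the quadratic coefficient. In that model the growth rate is constant and the switching rate is equal to it. He found that the moments relax as a single exponential, and that the first moment relaxes faster for one critical initial value. Other solvable cases include a white-noise growth rate \cite{BB,GS} (see also \cite{Brey}) and dichotomous noise multiplying the whole right-hand side \cite{ABC}.

Here we treat the general equation
\begin{equation}\label{ver}
\dot x=a_{\alpha(t)}x-b_{\alpha(t)}x^2,\qquad x(0)=x_*>0 .
\end{equation}
The noise $\alpha(t)$ is an irreducible Markov chain on $\{1,\dots,N\}$ with generator $Q$, stationary distribution $\mu$ and initial distribution $\mu_0$. All $b_j$ are positive. The $a_j$ may have either sign, and are not all zero. We put
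\[
A=\diag(a_j),\quad B=\diag(b_j),\quad \bar a=\sum_j\mu_ja_j,\quad
S_t=\int_0^ta_{\alpha(u)}du,\quad y=\frac1{x_*},
\]
and study $\kappa_n(t)=\langle x^n(t)\rangle$ for real $n>0$.

The function $1/x$ obeys a linear equation with Markov switching. For equations of this kind the stationary tails \cite{SY}, upper bounds on the speed of convergence \cite{BGM}, limit laws \cite{LP} and integer moments \cite{BDS} are known. For dying populations, leading asymptotics are known in two related settings: L\'evy environments \cite{LX,PPS}, and branching processes in a finite Markov environment in discrete time \cite{GLL}.

We obtain the expansion of $\kappa_n(t)$ to all orders (Theorem~\ref{T1}). For a surviving population we find the exact law of relaxation and prove that a unique critical initial value always exists (Theorem~\ref{T2}). We also show that the higher terms really occur (Theorem~\ref{T3}). To our knowledge these results are new even for dichotomous noise with general coefficients.

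The answers are expressed through the matrix $M(s)=Q+sA$. It satisfies
\[
\big(e^{tM(s)}\big)_{ij}=\langle e^{sS_t};\,\alpha(t)=j\rangle_i ,
\]
where the subscript means $\alpha(0)=i$. We use the following standard consequences of the Perron--Frobenius theorem. For real $s$ the matrix $M(s)$ has a simple real eigenvalue $\Lambda(s)$ that exceeds the real parts of the other eigenvalues. Its left and right eigenvectors $\ell(s)$, $r(s)$ are positive, and we normalize them by $\ell r=1$. The function $\Lambda$ is analytic, with $\Lambda(0)=0$ and $\Lambda'(s)=\ell Ar$, so that $\Lambda'(0)=\bar a$. Moreover $\Lambda''>0$ unless all $a_j$ coincide.

If the $a_j$ take both signs, the bounds $\Lambda(s)\ge Q_{jj}+sa_j$ show that $\Lambda$ has a unique minimum point $\theta$. We put $\theta=-\infty$ if all $a_j\ge0$, and $\theta=+\infty$ if all $a_j\le0$. In every case $\Lambda'(s)$ has the sign of $s-\theta$. We write $\Ls=\inf\Lambda$.

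\section{Calculation of the moments for large time}

\subsection{Equations for the moments}

Equation (\ref{ver}) gives
\begin{equation}\label{sol}
\frac1{x(t)}=e^{-S_t}\Big(y+\int_0^tb_{\alpha(u)}e^{S_u}du\Big).
\end{equation}
For $n>0$ and integer $k\ge0$ introduce the matrices
\[
\big(K_{n,k}(t)\big)_{ij}=\langle e^{-kS_t}x^{n+k}(t);\,\alpha(t)=j\rangle_i .
\]
Then $\kappa_n=\mu_0K_{n,0}\one$, where $\one$ is the column of ones. Since $\partial_yx=-e^{-S_t}x^2$, we have
\begin{equation}\label{dy}
\partial_yK_{n,k}=-(n+k)K_{n,k+1}.
\end{equation}
In particular all entries decrease in $y$. The backward Kolmogorov equation $\dot K_{n,k}=M(-k)K_{n,k}+(B-yA)\partial_yK_{n,k}$ and the forward equation become
\begin{align}
\dot K_{n,k}&=M(-k)K_{n,k}-(n+k)(B-yA)K_{n,k+1},\label{back}\\
\dot K_{n,k}&=K_{n,k}M(n)-(n+k)K_{n+1,k}B,\label{forw}
\end{align}
with $K_{n,k}(0)=x_*^{n+k}I$. Finally, $x(t)\le\max(x_*,\max_ja_j/b_j)$ and $x(t)\le x_*e^{S_t}$. Hence
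\begin{equation}\label{bound}
K_{n,k}(t)=O\big(e^{\Lambda(s)t}\big)\qquad\text{for every } s\in[-k,n].
\end{equation}

When $\theta$ is finite, a finite number of steps in (\ref{back}) or (\ref{forw}) leads to indices with $-k<\theta<n$. We therefore study this range first.

\subsection{Reduction to a transport equation}

Let $\theta$ be finite and $-k<\theta<n$. With $\ell=\ell(\theta)$ and $r=r(\theta)$, put
\[
G_{ij}=\ell_i^{-1}\big(M(\theta)-\Ls\big)_{ji}\,\ell_j,\qquad p_j=\ell_jr_j,\qquad\sigma^2=\Lambda''(\theta).
\]
Then $G$ is an irreducible Markov generator with stationary distribution $p$, and $\sum_jp_ja_j=0$.

Fix $c\in(0,y)$ such that all $b_j-ca_j$ are positive. The variable $Z=1/x-c$ satisfies $\dot Z=(b_\alpha-ca_\alpha)-a_\alpha Z$. By the forward equation, the functions
\[
f_j(\zeta,t)=\ell_j^{-1}e^{-\Ls t}\big\langle\exp\big((k+\theta)\zeta-kS_t-Z(t)e^\zeta\big);\,\alpha(t)=j\big\rangle_i,\qquad\zeta\in\mathbb R,
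\]
solve
\begin{equation}\label{transport}
\partial_tf=Lf,\qquad L=L_0-V,\quad L_0=G-A\partial_\zeta,\quad V=e^\zeta(B-cA).
\end{equation}
This system has finite propagation speed, so its solution is unique. It is given by the Feynman--Kac semigroup $T_t$ of the following process: the index jumps with generator $G$, the coordinate $\zeta$ moves with velocity $-a_j$, and the process is killed at rate $V$.

We use the bilinear pairing $(g,f)=\int\sum_jp_jg_jf_j\,d\zeta$ and the corresponding space $L^2$. A dagger denotes transposition in this pairing, and $u\otimes v$ is the operator $f\mapsto u\,(v,f)$. The transpose $L^\dagger=G^\dagger+A\partial_\zeta-V$ has the same form as $L$.

The process without killing preserves the measure $p_j\,d\zeta$, so $T_t$ is a positive contraction semigroup on $L^2$. Both $T_t$ and $T_t^\dagger$ preserve $C_c^\infty$. Hence the domain of $L$ consists of all $f\in L^2$ with $Lf\in L^2$ in the sense of distributions. The same holds for $L_0$.

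Euler's integral for the gamma function gives
\begin{equation}\label{rep}
\big(K_{n,k}(t)\big)_{ij}=\frac{e^{\Ls t}}{\Gamma(n+k)}\,(g^j,T_tf^i),
\end{equation}
where, with $e_i$ the coordinate vectors,
\[
f^i=\ell_i^{-1}\exp\big((k+\theta)\zeta-(y-c)e^\zeta\big)e_i,\qquad
g^j=r_j^{-1}\exp\big((n-\theta)\zeta-ce^\zeta\big)e_j .
\]
Both functions decay exponentially as $\zeta\to-\infty$. This is the reason for the condition $-k<\theta<n$.

\subsection{Continuation of the resolvent}

Write $R(z)=(z-L)^{-1}$ and $R_0(z)=(z-L_0)^{-1}$.

\begin{lemma}\label{L1}
Let $\varepsilon>0$ be sufficiently small and $\rho=\min(1,e^{\varepsilon\zeta})$. For some $\delta>0$ the operator $\rho R(z)\rho$ on $L^2$ extends from $\re z>0$ to a bounded holomorphic function on $\{\re z>-\delta\}\setminus(-\delta,0]$. Near zero it is holomorphic in $w=\sqrt z$, and for $f,g\in\rho L^2$
\begin{equation}\label{sqrt}
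(g,R(w^2)f)=\mathrm{const}-\frac{2\sqrt2}{\sigma^3}\,(g,h)(h^*,f)\,w+O(w^2).
\end{equation}
The functions $h,h^*$ are nonnegative, do not depend on $\varepsilon$, and are bounded for $\zeta\ge0$. Each of their components equals $|\zeta|+O(1)$ as $\zeta\to-\infty$.
\end{lemma}

\begin{proof}
Take $\varepsilon<1/2$. Put $\chi=\exp(-e^\zeta)$ and $W_\pm=\chi(V\pm e^\zeta A)$. Then
\[
L\chi=\chi L_0-W_-,\qquad \chi L=L_0\chi-W_+ ,
\]
and therefore, for $\re z>0$,
\begin{equation}\label{glue}
R\chi=(\chi-RW_-)R_0,\qquad \chi R=R_0(\chi-W_+R).
\end{equation}
The functions $1-\chi$, $1-\chi^2$ and $W_\pm$ are $O(\rho^2)$, and $W_\pm$ decay faster than any exponential as $\zeta\to+\infty$.

On multiples of $e^{s\zeta}$ the operator $L_0$ acts as the matrix $G_s=G-sA$. This matrix is similar to the transpose of $M(\theta-s)-\Ls$. For small complex $s$ it therefore has the simple eigenvalue
\[
\gamma(s)=\Lambda(\theta-s)-\Ls=\tfrac12\sigma^2s^2+O(s^3).
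\]
Let $v(s)$ and $v^*(s)$ be analytic eigenvectors of $G_s$ and $G_s^\dagger$ for this eigenvalue, with $v(0)=v^*(0)=\one$ and $\sum_jp_jv_jv_j^*=1$. Put
\[
\psi_s=e^{s\zeta}v(s),\qquad\phi_s=e^{-s\zeta}v^*(s).
\]
Then $L_0\psi_s=\gamma(s)\psi_s$ and $L_0^\dagger\phi_s=\gamma(s)\phi_s$. For $s>0$ the function $\chi\psi_s$ lies in the domain of $L$, and
\begin{equation}\label{psi}
(z-L)\chi\psi_s=(z-\gamma(s))\chi\psi_s+W_-\psi_s .
\end{equation}

\emph{Step 1: a uniform bound.}
Define $R(0)=\int_0^\infty T_t\,dt$ on nonnegative functions. The function $R(0)V\one$ is the probability of being killed, so it is at most $1$. Take $s=2\varepsilon$, so that $\psi_s>0$. For $0<z<\gamma(s)/2$, equation (\ref{psi}) gives
\[
(\gamma(s)-z)R(z)\chi\psi_s=R(z)W_-\psi_s-\chi\psi_s\le C\,R(0)V\one\le C .
\]
Since $\rho^2\one\le C(\chi\psi_s+V\one)$, letting $z\downarrow0$ gives the first of the bounds
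\begin{equation}\label{green}
R(0)\rho^2\one\le C,\qquad R^\dagger(0)\rho^2\one\le C .
\end{equation}
The second follows in the same way. For $\re z>0$ the Cauchy--Schwarz inequality yields $|R(z)\rho f|^2\le R(0)(\rho^2\one)\cdot R(0)|f|^2$ pointwise. Hence
\[
\|\rho R(z)\rho f\|^2\le C\big(R^\dagger(0)\rho^2\one,|f|^2\big)\le C^2\|f\|^2 .
\]

\emph{Step 2: away from the origin.}
We claim that for every $\delta_0>0$
\begin{equation}\label{symbol}
\sup\big\{\|(z-G_s)^{-1}\|:\ \re z\ge0,\ \re s=0,\ |z|+|s|\ge\delta_0\big\}<\infty .
\end{equation}
Let $(z-G_s)u=F$ with $u,F\in\mathbb C^N$, and let $D=\max_{i,j}|u_i-u_j|$. We have
\[
\re\sum_jp_j\bar u_jF_j=\re z\sum_jp_j|u_j|^2+\frac12\sum_{i\ne j}p_iG_{ij}|u_i-u_j|^2 .
\]
Irreducibility then gives $D^2\le C|u||F|$. Also $(z+sa_j)u_j=F_j+(Gu)_j$, and $|Gu|\le CD$. The $a_j$ are not all equal, so $|z+sa_j|\ge C^{-1}\delta_0$ for some $j$. It follows that $|u|\le C(|F|+D)\le C(|F|+\sqrt{|u||F|})$, with $C$ depending on $\delta_0$. This proves (\ref{symbol}).

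By Plancherel's theorem, $R_0(z)$ is uniformly bounded for $\re z>0$, $|z|\ge\delta_0$. By (\ref{glue}),
\[
\rho R=\rho R(1-\chi)+\rho(\chi-RW_-)R_0,\qquad R=(1-\chi)R+R_0(\chi-W_+R).
\]
Together with Step 1, the first identity bounds $\rho R$ on this set. The second then bounds $R$. A Neumann series extends $R(z)$ boundedly to $\re z>-\delta$, $|z|\ge2\delta_0$, for some $\delta>0$ depending on $\delta_0$.

\emph{Step 3: near the origin.}
Let $s(w)$ be the analytic solution of $\gamma(s(w))=w^2$ with $s(0)=0$ and $s'(0)=\sqrt2/\sigma$. Near $(z,s)=(0,0)$ the matrix $(z-G_s)^{-1}$ is a holomorphic matrix plus the eigenprojector of $\gamma(s)$ divided by $z-\gamma(s)$. Outside a fixed small disc around $s=0$, it is bounded for $|\re s|\le\varepsilon$ when $\varepsilon$ and $|z|$ are small. This follows from (\ref{symbol}) and a Neumann series. Thus, for small $w$ and $z=w^2$, its only poles in this strip are $s(\pm w)$.

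Let $w>0$. In the Fourier formula for $R_0(z)f$, $f\in C_c^\infty$, move the contour from $\re s=0$ to $\re s=\varepsilon$. It crosses the pole $s(w)$, and we obtain
\begin{equation}\label{free}
R_0(w^2)=R_1(w^2)+\frac{\psi_{s(w)}\otimes\phi_{s(w)}}{\gamma'(s(w))}.
\end{equation}
Here $R_1(z)$ is the multiplier $(z-G_s)^{-1}$ on the line $\re s=\varepsilon$. It is bounded on $e^{\varepsilon\zeta}L^2$ and holomorphic \emph{in $z$} near zero. By density, (\ref{free}) holds for operators from $e^{-\varepsilon|\zeta|}L^2$ to $e^{\varepsilon|\zeta|}L^2$.

Take $z=w^2$ and $z_0=w_0^2$ with small $w,w_0>0$. Insert $1=(1-\chi^2)+\chi^2$ between the factors in $R(z)-R(z_0)=(z_0-z)R(z)R(z_0)$, and use (\ref{glue}). This gives
\begin{equation}\label{vodev}
\begin{split}
R(z)-R(z_0)={}&(z_0-z)R(z)(1-\chi^2)R(z_0)\\
&+\big(\chi-R(z)W_-\big)\,\Delta\,\big(\chi-W_+R(z_0)\big)
\end{split}
\end{equation}
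with $\Delta=R_0(z)-R_0(z_0)$. By (\ref{psi}) and its transposed version,
\[
\big(\chi-R(z)W_-\big)\psi_{s(w)}=0,\qquad\big(\chi-R^\dagger(z_0)W_+\big)\phi_{s(-w_0)}=0 .
\]
In view of (\ref{free}), the identity (\ref{vodev}) therefore remains true with
\[
\Delta=R_1(z)-R_1(z_0)+\big(\psi_{s(w)}-\psi_{s(w_0)}\big)\otimes\frac{\phi_{s(w_0)}-\phi_{s(-w_0)}}{\gamma'(s(w_0))}.
\]
This replacement removes the singularity. As an operator from $e^{-\varepsilon|\zeta|}L^2$ to $e^{\varepsilon|\zeta|}L^2$, the new $\Delta$ is holomorphic near $(w,w_0)=(0,0)$ and vanishes for $w=w_0$.

Put $X(w)=\rho R(w^2)\rho$ and $J=\rho\chi-\rho^{-1}W_+X(w_0)$. Multiplying (\ref{vodev}) by $\rho$ on both sides, we get
\[
X(w)\big(1+E(w)\big)=X(w_0)+\rho\chi\Delta J,
\]
\[
E(w)=(w^2-w_0^2)\frac{1-\chi^2}{\rho^2}X(w_0)+\rho^{-1}W_-\Delta J .
\]
The functions $\rho\chi$ and $\rho^{-1}W_\pm$ are $O(e^{-\varepsilon|\zeta|})$. By Step 1, $\|E(w)\|\le C|w-w_0|$ for small complex $w$, with $C$ independent of $w_0$. Fixing a small $w_0$ and inverting $1+E(w)$, we continue $X$ holomorphically to a disc around $w=0$. With Step 2 this gives the stated continuation.

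\emph{Step 4: the coefficient of $w$.}
The weighted form of (\ref{vodev}) now holds for all small $w,w_0$. Put $w_0=0$ and differentiate at $w=0$. We have
\[
\partial_w\Delta(0,0)=\frac{2\sqrt2}{\sigma^3}\,\psi'\otimes\phi',\qquad
\psi'=\zeta\one+v'(0),\quad\phi'=-\zeta\one+{v^*}'(0).
\]
This yields (\ref{sqrt}) with
\[
h=-\big(\chi-R(0)W_-\big)\psi',\qquad h^*=\big(\chi-R^\dagger(0)W_+\big)\phi' .
\]
The functions $W_-\psi'$ and $W_+\phi'$ are $O(\rho^2)$. By (\ref{green}), $h+\chi\psi'$ and $h^*-\chi\phi'$ are bounded, which gives the behaviour at $\pm\infty$.

For $f,g\ge0$ the left side of (\ref{sqrt}) is nonincreasing in $w>0$, so $(g,h)(h^*,f)\ge0$. Choosing $f$ supported far to the left shows that $h\ge0$. Choosing $g$ in this way shows that $h^*\ge0$.
\end{proof}

\subsection{Expansion of the moments}

Let $\Sigma$ be the set of all eigenvalues of the matrices $M(s)$ with
\[
s\in\{0,-1,-2,\dots\},\ s\ge\theta,\qquad\text{or}\qquad s\in\{n,n+1,\dots\},\ s\le\theta .
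\]

\begin{theorem}\label{T1}
Let $n>0$, $x_*>0$ and $\mu_0$ be arbitrary, and let $t\to\infty$.

(a) If the $a_j$ take both signs, then for every $m\ge1$
\begin{equation}\label{exp}
\kappa_n(t)=\sum_{\substack{\lambda\in\Sigma\\ \re\lambda\ge\Ls}}P_\lambda(t)e^{\lambda t}
+e^{\Ls t}\Big(\sum_{j=-d}^{m-1}\frac{c_j}{t^{\,j+3/2}}+O\big(t^{-m-3/2}\big)\Big).
\end{equation}
The $P_\lambda$ are polynomials and $d\ge0$ is an integer, with $d=0$ if $\Ls\notin\Sigma$.

(b) Otherwise, for every $\beta>\Ls$, the moment $\kappa_n(t)$ equals a finite sum of terms $P_\lambda(t)e^{\lambda t}$ with $\lambda\in\Sigma$, $\re\lambda\ge\beta$, plus $O(e^{\beta t})$.
\end{theorem}

\begin{proof}
(a) A hat denotes the Laplace transform in $t$. For $-k<\theta<n$, choose a small $\varepsilon<\min(k+\theta,n-\theta)$. Formula (\ref{rep}) and Lemma~\ref{L1} continue $\hat K_{n,k}(z)$ boundedly to the half-plane $\re z>\Ls-\delta$, cut along the real axis to the left of $\Ls$. By (\ref{back}) and (\ref{forw}),
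\begin{align*}
\hat K_{n,k}&=(z-M(-k))^{-1}\big[x_*^{n+k}I-(n+k)(B-yA)\hat K_{n,k+1}\big]\\
&=\big[x_*^{n+k}I-(n+k)\hat K_{n+1,k}B\big](z-M(n))^{-1}.
\end{align*}
If $\theta\le0$ we iterate the first formula, and if $\theta\ge n$ the second, until the indices enter the above range. This shows that $\hat K_{n,0}$ is meromorphic in the cut half-plane, with poles only in $\Sigma$.

Near $\Ls$ it is a convergent Laurent series in $w=\sqrt{z-\Ls}$. The series starts from $w^{-2d}$ or later, where $d$ counts the multiplicity of $\Ls$ in the spectra involved. For large $|z|$ every $\hat K_{n,k}$ is bounded, so two applications of the first formula give $\hat K_{n,k}=x_*^{n+k}I/z+O(|z|^{-2})$.

Decrease $\delta$ so that no pole satisfies $\Ls-\delta\le\re z<\Ls$. Move the inversion contour to $\re z=\Ls-\delta/2$, with a loop around the cut. The vertical part is $O(e^{(\Ls-\delta/2)t})$, and the poles give the exponential terms. By Hankel's formula and Watson's lemma, a term $w^j$ contributes $e^{\Ls t}t^{-j/2-1}/\Gamma(-j/2)$ to the asymptotic expansion of the loop integral. This proves (\ref{exp}).

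(b) If $\theta=-\infty$, choose $k$ with $\Lambda(-k)<\beta$. Equations (\ref{back}) for $K_{n,0},\dots,K_{n,k-1}$ form a block triangular linear system with constant coefficients. By (\ref{bound}) its forcing is $O(e^{\Lambda(-k)t})$, and variation of constants gives the claim. If $\theta=+\infty$, use (\ref{forw}) instead.
\end{proof}

For $-k<\theta<n$ the same inversion, together with (\ref{sqrt}), gives
\begin{equation}\label{amp}
K_{n,k}(t)=\frac{t^{-3/2}e^{\Ls t}}{\Gamma(n+k)}\Big(U_k(y)\,Y_n+O(1/t)\Big).
\end{equation}
The column $U_k$ and the row $Y_n$ have the strictly positive entries
\begin{equation}\label{UY}
\begin{split}
U_k(y)_i&=r_i\int\exp\big((k+\theta)\zeta-(y-c)e^\zeta\big)h_i^*(\zeta)\,d\zeta,\\
(Y_n)_j&=\frac{\sqrt{2/\pi}}{\sigma^3}\,\ell_j\int\exp\big((n-\theta)\zeta-ce^\zeta\big)h_j(\zeta)\,d\zeta .
\end{split}
\end{equation}
The product $U_kY_n$ does not depend on $c$, so a change of $c$ only moves a positive constant from one factor to the other. Since $c$ can be arbitrarily small, we may regard $U_k$ as a smooth function on $y>0$. It satisfies $U_k'=-U_{k+1}$.

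\subsection{The leading term and the critical initial value}

The remaining ranges of indices are covered by the next lemma.

\begin{lemma}\label{L2}
(a) If $\theta\le-k$, there is a nonzero row $Y\ge0$, independent of $y$, such that for some $\delta>0$
\[
K_{n,k}(t)=\begin{cases}e^{\Lambda(-k)t}\big(r(-k)Y+O(e^{-\delta t})\big),&\theta<-k,\\[2pt]
t^{-1/2}e^{\Ls t}\big(r(-k)Y+O(1/t)\big),&\theta=-k.\end{cases}
\]
(b) If $\theta\ge n$, there is a column $U>0$ such that $K_{n,0}\sim e^{\Lambda(n)t}U\ell(n)$ for $\theta>n$, and $K_{n,0}\sim t^{-1/2}e^{\Ls t}U\ell(n)$ for $\theta=n$.
\end{lemma}

\begin{proof}
(a) Evaluate $\Lambda,\ell,r$ at $-k$. The matrix $e^{-\Lambda t}K_{n,k+1}$ is exponentially small if $\theta<-k$, by (\ref{bound}). It is $O(t^{-3/2})$ if $\theta=-k$, by (\ref{amp}). Variation of constants in (\ref{back}) gives an estimate of the same kind for $e^{-\Lambda t}(I-r\ell)K_{n,k}$. It also gives, for some row $Y_\infty\ge0$,
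\begin{equation}\label{tail}
e^{-\Lambda t}\ell K_{n,k}(t)=Y_\infty+(n+k)\int_t^\infty e^{-\Lambda u}\ell(B-yA)K_{n,k+1}(u)\,du .
\end{equation}

The number $e^{-\Lambda t}\ell K_{n,k}r$ is the average of $x^{n+k}(t)$ for the stationary chain with generator $\diag(r)^{-1}(M(-k)-\Lambda)\diag(r)$. For this chain the mean growth rate is $\Lambda'(-k)$. Reverse time in (\ref{sol}) and mark the reversed chain by a tilde. Then $1/x(t)$ has the same law as
\[
ye^{-\tilde S_t}+\int_0^tb_{\tilde\alpha(u)}e^{-\tilde S_u}du .
\]
If $\Lambda'(-k)>0$, this has a finite limit almost surely. Hence $Y_\infty\ne0$, and we take $Y=Y_\infty$.

If $\Lambda'(-k)=0$, the values of $\tilde S$ at successive returns to a fixed state form a centred random walk. Since $\tilde S$ has bounded speed, the integral diverges almost surely. As $x$ is bounded, $Y_\infty=0$. Equations (\ref{tail}) and (\ref{amp}) then give the second formula, with
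\[
Y=\frac{2}{\Gamma(n+k)}\,\ell(B-yA)U_{k+1}(y)\,Y_n .
\]
This row is positive for small $y$.

In both cases (\ref{dy}) and monotonicity show that the values of $K_{n,k}$ at $y<y'$ differ by at most $(n+k)(y'-y)K_{n,k+1}$, the last matrix taken at $y$. This is of smaller order than the leading term, so $Y$ does not depend on $y$.

(b) Evaluate $\Lambda,\ell,r$ at $n$. In the same way, (\ref{forw}) shows that $K_{n,0}(I-r\ell)$ is negligible and that
\[
e^{-\Lambda t}K_{n,0}(t)r=U_\infty+n\int_t^\infty e^{-\Lambda u}K_{n+1,0}(u)Br\,du .
\]
By (\ref{sol}), the $i$-th entry on the left is $r_i$ times the average of $(y+\int_0^tb_{\alpha(u)}e^{S_u}du)^{-n}$ for the chain with generator $\diag(r)^{-1}(M(n)-\Lambda)\diag(r)$ started at $i$. Its mean growth rate is $\Lambda'(n)$. Thus $U_\infty>0$ if $\theta>n$, and $U_\infty=0$ if $\theta=n$. In the latter case (\ref{amp}) gives a positive coefficient of $t^{-1/2}$.
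\end{proof}

For $\bar a\le0$, Lemma~\ref{L2} and (\ref{amp}) give the law of extinction at once. With a positive constant $C$,
\begin{equation}\label{ext}
\kappa_n(t)\sim C\times\begin{cases}
t^{-1/2},&\theta=0,\\
t^{-3/2}e^{\Ls t},&0<\theta<n,\\
t^{-1/2}e^{\Ls t},&\theta=n,\\
e^{\Lambda(n)t},&\theta>n .
\end{cases}
\end{equation}
We turn to a surviving population, which is the situation of \cite{L}.

\begin{theorem}\label{T2}
Let $\bar a>0$ and $\mu_0=\mu$. Every moment has a positive limit $\kappa_n(\infty)$, independent of $x_*$, and for some $\delta>0$
\[
\kappa_n(t)-\kappa_n(\infty)=\begin{cases}
e^{\Lambda(-1)t}\big(C_nH(x_*)+O(e^{-\delta t})\big),&\Lambda'(-1)>0,\\[2pt]
t^{-1/2}e^{\Ls t}\big(C_nH(x_*)+O(1/t)\big),&\Lambda'(-1)=0,\\[2pt]
t^{-3/2}e^{\Ls t}\big(C_nH(x_*)+O(1/t)\big),&\Lambda'(-1)<0 .
\end{cases}
\]
The constants $C_n$ are positive and independent of $x_*$. The function $H$ does not depend on $n$, is strictly increasing, and has exactly one zero $x_c\in(0,\infty)$. In the first two cases
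\begin{equation}\label{xc}
H(x_*)=\frac1{x_c}-\frac1{x_*},\qquad x_c=\frac{\mu A\,r(-1)}{\mu B\,r(-1)}.
\end{equation}
In the third case $H(x_*)=\mu(B-yA)U_1(y)$.
\end{theorem}

\begin{proof}
Here $\theta<0$, so Lemma~\ref{L2} with $k=0$ gives the limit. Since $\mu Q=0$, equation (\ref{back}) gives the exact formula
\begin{equation}\label{exact}
\kappa_n(t)-\kappa_n(\infty)=n\int_t^\infty\mu(B-yA)K_{n,1}(u)\one\,du .
\end{equation}

Let $\theta\le-1$ and $r=r(-1)$. Then $\Lambda(-1)<0$. Multiplying $M(-1)r=\Lambda(-1)r$ by $\mu$, we find $\mu Ar=|\Lambda(-1)|\,\mu r>0$. Inserting Lemma~\ref{L2}(a) into (\ref{exact}) gives the first two cases and (\ref{xc}), with $C_n=n(\mu r)(Y\one)$.

Let $-1<\theta<0$. Inserting (\ref{amp}) into (\ref{exact}) gives the third case, with $C_n=Y_n\one/(\Gamma(n)|\Ls|)$. It remains to study $H$. By (\ref{back}) and (\ref{amp}), the time derivative of $e^{-\Ls t}K_{n,1}$ is
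\[
\frac{t^{-3/2}}{\Gamma(n+1)}\big[(M(-1)-\Ls)U_1-(B-yA)U_2\big]Y_n+O(t^{-5/2}).
\]
The matrix $e^{-\Ls t}K_{n,1}$ itself is $O(t^{-3/2})$. Integration from $t$ to $\infty$ therefore shows that the bracket vanishes. Since $U_2=-U_1'$, this means
\begin{equation}\label{ode}
(B-yA)U_1'=(\Ls-Q+A)U_1 .
\end{equation}
Consequently $dH/dy=\Ls\,\mu U_1(y)<0$, so $H$ increases strictly in $x_*$.

For small $y$ all diagonal entries of $B-yA$ are positive, and so $H>0$. On the other hand, (\ref{UY}) gives for $y_0>c$
\[
\int_{y_0}^\infty U_1(y)_i\,dy=r_i\int\exp\big(\theta\zeta-(y_0-c)e^\zeta\big)h_i^*(\zeta)\,d\zeta=\infty ,
\]
because $\theta<0$ and $h_i^*\sim|\zeta|$ at $-\infty$. Thus $H\to-\infty$ as $y\to\infty$, and $H$ has exactly one zero.
\end{proof}

All moments therefore approach their limits from below if $x_*<x_c$, and from above if $x_*>x_c$. At $x_*=x_c$ the relaxation is faster. The gain is an exponential factor in the first case and at least a factor $1/t$ in the other two.

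The higher terms of the expansion can also be cancelled only at finitely many initial values.

\begin{theorem}\label{T3}
Let $\bar a>0$, and fix $n$ and $\mu_0$. For each integer $k$ with $0\le k<-\theta$, the polynomial $P_{\Lambda(-k)}$ is nonzero for all but at most $k$ values of $x_*$. If $\theta$ is finite and $\Ls\notin\Sigma$, then $c_0\ne0$ for all but at most $\lceil-\theta\rceil$ values of $x_*$.
\end{theorem}

\begin{proof}
Take $k+1$ distinct values of $y$, and let $D(t)$ be $(-1)^k$ times the divided difference of $\kappa_n(t)$ at these points. By the mean value theorem, (\ref{dy}) and monotonicity, $D(t)$ lies between fixed positive multiples of $\mu_0K_{n,k}(t)\one$ taken at the two extreme points.

If $k<-\theta$, then $D(t)\asymp e^{\Lambda(-k)t}$ by Lemma~\ref{L2}. Hence $\hat D(z)\to\infty$ as $z\downarrow\Lambda(-k)$. But $\hat D$ is a linear combination of the $k+1$ continued transforms $\hat\kappa_n$, so at least one of them has a pole at $\Lambda(-k)$.

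If $\Ls\notin\Sigma$, then $\theta$ is not an integer and $k=\lceil-\theta\rceil>-\theta$. By (\ref{amp}), $D(t)\asymp t^{-3/2}e^{\Ls t}$ for large $t$, so $\hat D'(z)$ is unbounded as $z\downarrow\Ls$. If $c_0$ vanished at all $k+1$ points, the Taylor series in $w$ of the transforms would have no linear term. Their derivatives in $z$ would then be bounded, a contradiction.
\end{proof}

\subsection{Dichotomous noise}

Consider first the model of \cite{L}, with $a_1=a_2=1$ and $b_{1,2}=|p_2|\pm q_2$, but with an arbitrary switching rate $Q_{12}=Q_{21}=\nu$. Here $\Lambda(s)=s$, the vector $r(s)$ is proportional to $\one$, and $\mu K_{n,k}\one=e^{-kt}\kappa_{n+k}$. Theorem~\ref{T2} gives $x_c=1/|p_2|$ and $C_n=n\kappa_{n+1}(\infty)$. For $n=\nu=1$ this is formula (8) of \cite{L}.

At $x_*=x_c$ the matrix $E=B-yA$ satisfies $E^2=q_2^2I$, $\mu E\one=0$ and $\mu EM(-1)=-(1+2\nu)\mu E$. Using (\ref{back}) with $k=0$ and $k=1$, we obtain
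\[
\dot\kappa_n(t)=n(n+1)q_2^2\int_0^te^{-(1+2\nu)(t-u)-2u}\,\kappa_{n+2}(u)\,du .
\]
The critical law $e^{-2t}$ found in \cite{L} thus holds for every moment when $\nu>1/2$. It is replaced by $te^{-2t}$ for $\nu=1/2$, and by $e^{-(1+2\nu)t}$ for $\nu<1/2$.

Now let $a_1>0>a_2$, $Q_{12}=\nu_1$, $Q_{21}=\nu_2$, with arbitrary $b_1,b_2>0$. The characteristic equation is
\[
(\Lambda+\nu_1-a_1s)(\Lambda+\nu_2-a_2s)=\nu_1\nu_2 .
\]
Put $\omega=\sqrt{\nu_1\nu_2/(a_1|a_2|)}$. At the minimum of $\Lambda$ the two factors equal $a_1\omega$ and $|a_2|\omega$, whence
\[
\theta=\frac{\nu_1-\nu_2-(a_1+a_2)\omega}{a_1-a_2},\qquad
\Ls=-\frac{\big(\sqrt{\nu_1|a_2|}-\sqrt{\nu_2a_1}\big)^2}{a_1-a_2}.
\]
For example, take $a_{1,2}=\bar a\pm q$ with $q>\bar a>0$ and $\nu_1=\nu_2=\nu$. The single exponential law of Theorem~\ref{T2} holds if and only if
\[
\nu\bar a>q\sqrt{q^2-\bar a^2}.
\]

The critical value can also be found in the regime $-1<\theta<0$. Put $y_j=b_j/a_j$, $\xi=(y_1-y)/(y_1-y_2)$ and $\beta=1+\theta$. For the components $u_1,u_2$ of $U_1$, equation (\ref{ode}) reads
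\[
(\xi\partial_\xi+\beta+\omega)u_1=\frac{\nu_1}{a_1}u_2,\qquad
\big((\xi-1)\partial_\xi+\beta-\omega\big)u_2=\frac{\nu_2}{a_2}u_1 .
\]
Eliminating $u_2$ gives the hypergeometric equation. Since $U_1$ is smooth at $y=y_1$, up to a positive factor
\[
u_1={}_2F_1(\beta,\beta;\beta+\omega+1;\xi),\qquad
u_2=\frac{a_1(\beta+\omega)}{\nu_1}\,{}_2F_1(\beta,\beta;\beta+\omega;\xi).
\]
Therefore $H$ is a positive multiple of
\[
\nu_2\,\xi\;{}_2F_1(\beta,\beta;\beta+\omega+1;\xi)+|a_2|(\beta+\omega)(1-\xi)\;{}_2F_1(\beta,\beta;\beta+\omega;\xi).
\]
By Theorem~\ref{T2} this function has a unique negative zero $\xi_c$, and $1/x_c=y_1-(y_1-y_2)\xi_c$.

\section{Concluding remarks}

We have described the large-time behaviour of all positive moments of the Verhulst model for every irreducible finite Markov noise. The two observations of \cite{L} generalize differently. Relaxation by a single exponential requires $\Lambda'(-1)>0$. The critical initial value exists whenever the population survives, and it is the same for all moments. Such a cancellation of the slowest mode is known as the strong Mpemba effect \cite{KRHV}. Theorem~\ref{T2} shows that it persists when the slowest contribution comes from a branch point. Since $n$ is real, the substitution $x\to x^m$ extends the results to $\dot x=a_\alpha x-b_\alpha x^{1+m}$, $m>0$.

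We do not obtain closed formulas at finite time for the general model. Apart from the first example above, at $x_*=x_c$ we give only the form of the expansion and an upper bound on its leading term.

For Gaussian white noise, a finite set of exponents together with a continuous spectrum is known from the exact solutions in \cite{BB,GS}. The four laws (\ref{ext}) are the counterparts of those in \cite{LX,PPS,GLL}; what Theorem~\ref{T1} adds in that regime is the expansion to all orders.

Several tools used above come from earlier work. Equation (\ref{forw}) is a matrix form of the Carleman imbedding \cite{GS}. The passage from an exponential functional to an exponential potential is familiar for Brownian motion \cite{CMY}. Threshold expansions of weighted resolvents go back to Jensen and Kato \cite{JK}, and identity (\ref{vodev}) is adapted from Vodev \cite{V}.

\begin{thebibliography}{99}
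\bibitem{L} V.M. Loginov. Time dependence of moments of an exactly solvable Verhulst model under random perturbations. arXiv:0801.0842.
\bibitem{GLT} E.I. Ganzha, V.M. Loginov, S.P. Tsarev. Exact solutions of hyperbolic systems of kinetic equations. Application to Verhulst model with random perturbation. arXiv:math/0612793.
\bibitem{BB} L. Brenig, N. Banai. Non-linear dynamics of systems coupled with external noise. Some exact results. Physica D 5 (1982), 208--226.
\bibitem{GS} R. Graham, A. Schenzle. Carleman imbedding of multiplicative stochastic processes. Phys. Rev. A 25 (1982), 1731--1754.
\bibitem{Brey} J.J. Brey, C. Aizpuru, M. Morillo. Exact solutions of the Fokker--Planck equation for the Malthus--Verhulst model. Physica A 142 (1987), 637--648.
\bibitem{ABC} G. Aquino, M. Bologna, H. Calisto. An exact analytical solution for generalized growth models driven by a Markovian dichotomic noise. EPL 89 (2010), 50012.
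\bibitem{SY} B. de Saporta, J.-F. Yao. Tail of a linear diffusion with Markov switching. arXiv:math/0503527.
\bibitem{BGM} J.-B. Bardet, H. Gu\'erin, F. Malrieu. Long time behavior of diffusions with Markov switching. arXiv:0912.3231.
\bibitem{LP} F. Lindskog, A. Pal Majumder. Exact long time behavior of some regime switching stochastic processes. arXiv:1904.01474.
\bibitem{BDS} A. Behme, P. Di Tella, A. Sideris. On moments of integrals with respect to Markov additive processes and of Markov modulated generalized Ornstein--Uhlenbeck processes. arXiv:2207.11093.
\bibitem{LX} Z. Li, W. Xu. Asymptotic results for exponential functionals of L\'evy processes. arXiv:1601.02363.
\bibitem{PPS} S. Palau, J.C. Pardo, C. Smadi. Asymptotic behaviour of exponential functionals of L\'evy processes with applications to random processes in random environment. arXiv:1601.03463.
\bibitem{GLL} I. Grama, R. Lauvergnat, \'E. Le Page. The survival probability of critical and subcritical branching processes in finite state space Markovian environment. arXiv:1708.00233.
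\bibitem{KRHV} I. Klich, O. Raz, O. Hirschberg, M. Vucelja. Mpemba index and anomalous relaxation. Phys. Rev. X 9 (2019), 021060.
\bibitem{CMY} A. Comtet, C. Monthus, M. Yor. Exponential functionals of Brownian motion and disordered systems. J. Appl. Probab. 35 (1998), 255--271.
\bibitem{JK} A. Jensen, T. Kato. Spectral properties of Schr\"odinger operators and time-decay of the wave functions. Duke Math. J. 46 (1979), 583--611.
\bibitem{V} G. Vodev. Semi-classical resolvent estimates and regions free of resonances. Math. Nachr. 287 (2014), 825--835.
\end{thebibliography}

\end{document}
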